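# One contraction suffices: diffeomorphic shape evolution driven by a reaction–diffusion potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hsieh, Arguillère, Charon and Younes proved global existence and uniqueness for a flow of diffeomorphisms coupled to a reaction–diffusion equation on the moving domain. We give a short proof by a single contraction on the whole time interval. The unknowns are the velocity and the reaction rate, which are bounded in advance. The original proof uses three hypotheses that are missing from its statement, and we show by examples that none can simply be dropped. We also remove one of them, a spatial cutoff, for Sobolev velocity spaces and for isotropic elasticity.

## 1. Introduction

In the model of [1], a potential diffuses and reacts inside a body. It determines a velocity field through a regularized elasticity equation, and this field moves the body.

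**Previous results.** Bressan and Lewicka [4] proved local existence, and uniqueness up to rigid motions, for a related model without regularization. Hsieh, Arguillère, Charon and Younes proved global existence and uniqueness first for a purely advected potential [2], and then with reaction and diffusion [1, Theorem 3]. See [3] for a survey. I know of no other proof of the latter theorem. All numbering and comments below refer to the arXiv version of [1].

The proof in [1, §§3–4] nests two local fixed-point arguments. The first solves the semilinear equation for a prescribed deformation on short intervals, which are then concatenated. The second constructs the deformation for a short time, starting from a shifted reference domain. One then forms a maximal solution, bounds it, shows that it has a limit at the end of its interval, and continues it.

**What is new.** We iterate on the pair

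$$u=(\text{velocity},\ \text{reaction rate}).$$

Given $u$, the deformation is an ordinary flow and the potential solves a *linear* equation, so both exist on all of $[0,T]$. The value of $u$ that they feed back is bounded by a constant independent of the state. Hence the iteration has an invariant ball from the start, and one energy estimate makes it a contraction. The inner fixed point, the changes of reference domain, and the whole passage from local to global solutions disappear.

Section 3 contains the complete proof. It uses no lemma of [1], and its only input from PDE theory is Lions' linear theorem, which [1] also uses. Sections 4 and 5 are supplements: they remove the cutoff and give the counterexamples.

The individual tools are not new. The weighted norm is Bielecki's [5], and the flow estimate is standard [9, Chapter 7]. The Lagrangian formulation, the velocity bound and the comparison of two potentials by an energy estimate appear in [1].

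## 2. Setting and theorem

Fix $T>0$, $\omega>0$, an integer $m\ge2$, and an open set $M\subset\mathbb R^d$. No regularity of $\partial M$ is required. Put $H=L^2(M)$ and $W=H^1(M)$, so that $W\subset H\subset W^*$.

Let $C_0^m$ be the space of $C^m$ vector fields on $\mathbb R^d$ whose derivatives of orders $0,\dots,m$ vanish at infinity, with its usual norm $\|\cdot\|_{m,\infty}$. Let $\mathcal D$ be the group of $C^m$ diffeomorphisms in $\mathrm{id}+C_0^m$. As in [1], it carries the distance

$$\delta(\varphi,\psi)=\max\big(\|\varphi-\psi\|_{m,\infty},\ \|\varphi^{-1}-\psi^{-1}\|_{m,\infty}\big).$$

Since inversion is continuous, $\delta$ induces the norm topology. Bounded sets and Lipschitz conditions on $\mathcal D$ always refer to $\delta$. We call a map **regular** if it is Lipschitz on every bounded set.

Let $V$ be a Hilbert space continuously embedded in $C_0^{m+1}$, and fix $c$ with $\|\operatorname{div}w\|_\infty\le c\|w\|_V$. The remaining data are:

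- bounded Lipschitz functions $R,Q:\mathbb R\to\mathbb R$ and $\chi:\mathbb R^d\to\mathbb R$;
- symmetric nonnegative operators $A_\varphi\in\mathcal L(V,V^*)$, for $\varphi\in\mathcal D$;
- measurable frames $F_\varphi:\varphi(M)\to GL_d(\mathbb R)$ with unit columns, and rates $r_1,\dots,r_d>0$.

Write $J_\varphi=\det D\varphi>0$ and

$$S_\varphi=(D\varphi)^{-1}(F_\varphi\circ\varphi)\operatorname{diag}(r_1,\dots,r_d)(F_\varphi\circ\varphi)^T(D\varphi)^{-T}.$$

Define the diffusion operator, the yank and the regularized elasticity operator by

$$
\begin{aligned}
\langle L_\varphi p,h\rangle&=\int_M J_\varphi^{\sigma}S_\varphi\Big(\nabla p-p\,\frac{\nabla J_\varphi}{J_\varphi}\Big)\cdot\nabla h,\\
\langle j(\varphi,p),w\rangle&=-\int_M Q(\kappa_\varphi p)\,\big((\chi\operatorname{div}w)\circ\varphi\big)\,J_\varphi,\\
\langle\Lambda_\varphi v,w\rangle&=\omega(v,w)_V+\langle A_\varphi v,w\rangle .
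\end{aligned}
$$

The reader may take $\sigma=0$ and $\kappa_\varphi=1/J_\varphi$. To cover every form in which [1] writes the system, we also allow $\sigma=1$ (its strong equation), $\kappa_\varphi=1/(J_\varphi\circ\varphi)$ (its formula for the Eulerian density, read literally), and $\kappa_\varphi=1$ (its §4).

By Lax–Milgram, $\Lambda_\varphi$ is invertible with $\|\Lambda_\varphi^{-1}\|\le1/\omega$. The velocity is the minimizer of $\frac12\langle\Lambda_\varphi w,w\rangle-\langle j(\varphi,p),w\rangle$, namely

$$G(\varphi,p)=\Lambda_\varphi^{-1}j(\varphi,p).$$

The system for the deformation $\varphi$ and the Lagrangian density $p$ is

$$
\begin{cases}
\varphi'=G(\varphi,p)\circ\varphi, & \varphi(0)=\mathrm{id},\\
p'+L_\varphi p=J_\varphi R(p/J_\varphi), & p(0)=p_0.
\end{cases}\tag{1}
$$

A **solution** is a pair $(\varphi,p)\in H^1(0,T;\mathcal D)\times L^2(0,T;W)$ satisfying the first equation almost everywhere and the second in $L^2(0,T;W^*)$. This weak form contains the no-flux boundary condition. It also implies $p\in C([0,T];H)$, as recalled in §3.1.

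The two numbered hypotheses of [1, Theorem 3] are:

- **(H1)** $\varphi\mapsto A_\varphi\in\mathcal L(V,V^*)$ is regular.
- **(H2)** $\|F_\varphi^{-1}\|_\infty$ is bounded on bounded subsets of $\mathcal D$.

Its proof tacitly uses three more:

- **(T1)** $M$ has finite volume $|M|$. This is used in Lemmas 4 and 6 of [1].
- **(T2)** $\varphi\mapsto S_\varphi\in L^\infty(M)$ is regular. This is invoked in the proof of Lemma 3 of [1].
- **(T3)** $\chi\in L^1(\mathbb R^d)$. The system displayed in [1] has no cutoff, but $\chi$ is inserted at the start of its §4, and its Proposition 3 uses $\|\chi\|_{L^1}$.

Each has an explicit counterpart in [2]. Section 5 shows that the theorem is false if any one of them is deleted.

**Theorem 1.** *Assume (H1), (H2) and (T1)–(T3). For every $T>0$ and $p_0\in L^2(M)$, system (1) has exactly one solution.*

## 3. Proof of Theorem 1

### 3.1 Two classical tools

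**Lions' theorem** ([6, Chapter 3], [7, Theorem 10.9], [8, Proposition III.1.2]). *Let $W\subset H$ be a dense continuous embedding of separable Hilbert spaces. Every $z\in L^2(0,T;W)$ with $z'\in L^2(0,T;W^*)$ belongs to $C([0,T];H)$, and $\|z\|_H^2$ is absolutely continuous with derivative $2\langle z',z\rangle$. Suppose that $L\in C([0,T];\mathcal L(W,W^*))$ satisfies*

$$\langle L(t)h,h\rangle\ge\alpha\|h\|_W^2-\beta\|h\|_H^2\tag{2}$$

*with constants $\alpha>0$ and $\beta\ge0$. Then for every $f\in L^2(0,T;W^*)$ and $z_0\in H$, exactly one such $z$ solves $z'+Lz=f$, $z(0)=z_0$.*

Pairing the equation with $z$ and using Young's inequality gives

$$\tfrac{d}{dt}\|z\|_H^2+\alpha\|z\|_W^2\le2\beta\|z\|_H^2+\alpha^{-1}\|f\|_{W^*}^2.$$

By Gronwall's lemma,

$$\|z(t)\|_H^2+\alpha\int_0^t\|z\|_W^2\le e^{2\beta T}\Big(\|z_0\|_H^2+\alpha^{-1}\int_0^t\|f\|_{W^*}^2\Big).\tag{3}$$

**Lemma 2 (flows).** *Every $v\in C([0,T];V)$ has a unique flow $\varphi$, defined by $\varphi'=v\circ\varphi$ and $\varphi(0)=\mathrm{id}$, and $\varphi\in C^1([0,T];\mathcal D)$. If $v$ and $\tilde v$ are bounded by $K$ in $V$, their flows satisfy*

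$$\delta(\varphi(t),\tilde\varphi(t))\le C_{K,T}\int_0^t\|v-\tilde v\|_V.\tag{4}$$

*Proof.* Finite-dimensional ODE theory gives a unique global flow of $C^{m+1}$ diffeomorphisms. Fix $x$ and put $y_k(t)=D^k\varphi(t,x)$ for $0\le k\le m$. By the chain rule, $y=(y_0,\dots,y_m)$ solves $y'=P(v(t),y)$, where $P_0=v(y_0)$ and, for $k\geq1$,

$$P_k=Dv(y_0)\,y_k+\big(\text{terms }D^iv(y_0)[y_{k_1},\dots,y_{k_i}]\text{ with }2\le i\le k,\ 1\le k_l<k\big).$$

Induction on $k$ and Gronwall's lemma bound $y_0-x,y_1,\dots,y_m$ in terms of $K$ and $T$. The map $P$ is linear in $v$, and $\|v\|_V$ controls $m+1$ derivatives. So, within these bounds,

$$|P(v,y)-P(\tilde v,\tilde y)|\le C\big(\|v-\tilde v\|_V+|y-\tilde y|\big).\tag{5}$$

Gronwall's lemma now bounds $\|\varphi(t)-\tilde\varphi(t)\|_{m,\infty}$ by the right side of (4).

By (5), $y'$ is bounded, and then continuous in $t$, uniformly in $x$. As $|x|\to\infty$ we have $P(v(s),y(s))\to0$ for each $s$, so $y(t)-y(0)\to0$ by dominated convergence. Thus $\varphi-\mathrm{id}\in C^1([0,T];C_0^m)$.

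Finally, $\varphi(t)^{-1}$ is the time-$t$ flow of $s\mapsto-v(t-s)$, so it obeys the same estimates. ∎

### 3.2 The coefficients

Let $E=V\times H$, with its Hilbert norm, and define the feedback map

$$N:\mathcal D\times H\to E,\qquad N(\varphi,p)=\big(G(\varphi,p),\,R(p/J_\varphi)\big).$$

**Lemma 3.**

*(a) The maps $\varphi\mapsto J_\varphi\in L^\infty$ and $\varphi\mapsto L_\varphi\in\mathcal L(W,W^*)$ are regular. On each bounded subset of $\mathcal D$, the operators $L_\varphi$ satisfy (2) with common constants.*

*(b) The map $N$ is regular, and $K:=\sup_{\mathcal D\times H}\|N\|_E$ is finite.*

*Proof.* Regular maps are bounded on bounded sets. Hence sums, compositions and bounded bilinear products of regular maps are regular. We use two further rules. First, if $U$ is regular and its operator or matrix inverse $U^{-1}$ is bounded on bounded sets, then $U^{-1}$ is regular, because

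$$U^{-1}-\tilde U^{-1}=U^{-1}(\tilde U-U)\tilde U^{-1}.$$

Second, for functions on $\mathbb R^d$,

$$\|h\circ\varphi-\tilde h\circ\tilde\varphi\|_\infty\le\operatorname{Lip}(h)\,\delta(\varphi,\tilde\varphi)+\|h-\tilde h\|_\infty.\tag{6}$$

(a) Since $m\ge2$, the maps $D\varphi$ and $D^2\varphi$ are regular into $L^\infty(\mathbb R^d)$. So is $(D\varphi)^{-1}=D(\varphi^{-1})\circ\varphi$, by the first rule. So are $J_\varphi$, $1/J_\varphi$ and $\nabla J_\varphi$, which are polynomials in these three. With (T2), $L_\varphi$ is regular.

On a bounded set, (H2) bounds $S_\varphi^{-1}$, so $J_\varphi^\sigma S_\varphi\ge2\alpha I$ for some $\alpha>0$. Therefore

$$\langle L_\varphi h,h\rangle\ge2\alpha\|\nabla h\|_{L^2}^2-C\|h\|_{L^2}\|\nabla h\|_{L^2},$$

and Young's inequality gives (2).

(b) Each choice of $\kappa_\varphi$ is regular into $L^\infty$; for $1/(J_\varphi\circ\varphi)$, use (6). By (T1), composition with $R$ or $Q$ is a Lipschitz map $H\to H$. Hence $R(p/J_\varphi)$ and $Q(\kappa_\varphi p)J_\varphi$ are regular into $H\subset L^1(M)$.

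The supremum and the Lipschitz constant of $\chi\operatorname{div}w$ are at most $C\|w\|_V$. By (6), the operator $w\mapsto(\chi\operatorname{div}w)\circ\varphi$ is a regular function of $\varphi$ with values in $\mathcal L(V,L^\infty)$. Thus $j$ is regular. By (H1) and the first rule, so is $\Lambda_\varphi^{-1}$, and hence so is $N$.

Finally, a change of variables gives

$$|\langle j(\varphi,p),w\rangle|\le\|Q\|_\infty\int_{\varphi(M)}|\chi\operatorname{div}w|.\tag{7}$$

So $\|G\|_V\le c\|Q\|_\infty\|\chi\|_{L^1}/\omega$ everywhere. Also $\|R(p/J_\varphi)\|_H\le\|R\|_\infty|M|^{1/2}$. ∎

### 3.3 The contraction

With $K$ from Lemma 3, let

$$X=\{u\in C([0,T];E):\ \|u(t)\|_E\le K\text{ for all }t\}.$$

Below, $C$ denotes constants independent of $t\in[0,T]$ and of the chosen elements of $X$.

**Step 1: the map.** For $u=(v,g)\in X$, define its *state* $(\varphi,p)$ by solving, in this order,

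$$\varphi'=v\circ\varphi,\quad\varphi(0)=\mathrm{id};\qquad\quad p'+L_\varphi p=J_\varphi g,\quad p(0)=p_0.\tag{8}$$

By (4) with $\tilde v=0$, all the $\varphi(t)$ lie in one bounded subset of $\mathcal D$. By Lemma 3(a), Lions' theorem applies with constants independent of $u$, and (3) gives

$$\sup_t\|p(t)\|_H^2+\int_0^T\|p\|_W^2\le C.\tag{9}$$

Set $(\Gamma u)(t)=N(\varphi(t),p(t))$. By Lemma 3(b), $\Gamma$ maps $X$ into $X$.

The state of a fixed point of $\Gamma$ solves (1). Conversely, any solution $(\varphi,p)$ of (1) is continuous into $\mathcal D\times H$, so $u=N(\varphi,p)$ belongs to $X$. By uniqueness in (8), the state of $u$ is $(\varphi,p)$, and so $\Gamma u=u$. It therefore suffices to show that $\Gamma$ has exactly one fixed point.

**Step 2: the estimate.** Let $u,\tilde u\in X$ have states $(\varphi,p)$ and $(\tilde\varphi,\tilde p)$. Fix $t$ and put $\Delta=\int_0^t\|u-\tilde u\|_E^2$. By (4) and Cauchy–Schwarz,

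$$\delta(\varphi(s),\tilde\varphi(s))^2\le C\Delta\qquad(0\le s\le t).$$

The difference $z=p-\tilde p$ satisfies $z(0)=0$ and

$$z'+L_\varphi z=f:=(L_{\tilde\varphi}-L_\varphi)\tilde p+(J_\varphi-J_{\tilde\varphi})\tilde g+J_\varphi(g-\tilde g).$$

By (3), Lemma 3(a) and (9),

$$\|z(t)\|_H^2\le C\int_0^t\|f\|_{W^*}^2\le C\Delta\int_0^t\big(\|\tilde p\|_W^2+K^2\big)+C\int_0^t\|g-\tilde g\|_H^2\le C\Delta.$$

All states take values in one bounded subset of $\mathcal D\times H$, on which $N$ is Lipschitz. Hence, for some constant $C_*>0$,

$$\|\Gamma u(t)-\Gamma\tilde u(t)\|_E^2\le C_*\int_0^t\|u-\tilde u\|_E^2.\tag{10}$$

**Step 3: conclusion.** The set $X$ is nonempty and complete for the norm $\|u\|_*=\sup_te^{-2C_*t}\|u(t)\|_E$. The right side of (10) is at most $\frac14e^{4C_*t}\|u-\tilde u\|_*^2$. Therefore

$$\|\Gamma u-\Gamma\tilde u\|_*\le\tfrac12\|u-\tilde u\|_*,$$

and Banach's fixed-point theorem proves Theorem 1. ∎

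## 4. Removing the cutoff

The same proof handles the system without cutoff, as it is displayed in [1], in the standard cases.

**Theorem 4.** *Let $\chi\equiv1$ and $q=\|Q\|_\infty$. Assume (H1), (H2), (T1), (T2), and one of the following:*

*(i) There is $c_0$ such that $\int_{\varphi(M)}(\operatorname{div}w)^2\le c_0\langle\Lambda_\varphi w,w\rangle$ for all $\varphi\in\mathcal D$ and $w\in V$.*

*(ii) $c^2q\,|M|\,T<\omega$.*

*Then (1) has exactly one solution for every $p_0\in L^2(M)$.*

Condition (i) places no restriction on $T$. It holds for every $A$ if $V$ embeds in $H^1(\mathbb R^d,\mathbb R^d)$, as the Matérn spaces of [1] do. It also holds for every $V$ if $A$ is isotropic elasticity with Lamé constants $\mu\ge0$ and $\lambda+2\mu/d>0$. Indeed, the strain $\varepsilon=(Dw+Dw^T)/2$ satisfies

$$\lambda(\operatorname{tr}\varepsilon)^2+2\mu\operatorname{tr}(\varepsilon^2)\ge(\lambda+2\mu/d)(\operatorname{div}w)^2.$$

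*Proof.* Hypothesis (T3) served only to bound $G$. Let $\pi_k$ be the radial projection of $V$ onto its closed ball of radius $k$. It is 1-Lipschitz, so $\pi_k\circ G$ is regular and bounded. By §3.3, system (1) with $\pi_k\circ G$ in place of $G$ has exactly one solution.

Consider a solution of either the truncated or the original system. Put

$$w=G(\varphi,p),\qquad M_t=\varphi(t)(M),\qquad \nu=|M_t|,\qquad b=\int_{M_t}|\operatorname{div}w|.$$

The velocity is $\theta(t)w$ with $0\le\theta\le1$. Liouville's formula and (7) give

$$\nu'\le b,\qquad\omega\|w\|_V^2\le\langle\Lambda_\varphi w,w\rangle\le qb.$$

In case (i), Cauchy–Schwarz gives $b^2\le\nu c_0qb$, so $b\le c_0q\nu$ and $\nu\le|M|e^{c_0qT}$.

In case (ii), $b^2\le c^2\nu^2\|w\|_V^2\le c^2\nu^2qb/\omega$, so $b\le c^2q\nu^2/\omega$. Hence $1/\nu\ge1/|M|-c^2qT/\omega>0$.

In both cases $\nu$, and therefore $b$ and $\|w\|_V$, are bounded independently of $k$ and of the solution. For $k$ larger than the bound on $\|w\|_V$, the two systems have the same solutions. ∎

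## 5. The tacit hypotheses cannot be deleted

**Proposition 5.** *Theorem 1 becomes false if any one of (T1), (T2), (T3) is omitted.*

*Proof.* Take $d=3$, $\omega=1$ and $V=\mathbb Rw$ with $\|w\|_V=1$. Here $w$ is a nonzero smooth field that vanishes at infinity with all its derivatives. Use the positive definite form

$$\langle A_\varphi v,\tilde v\rangle=\int_{\varphi(M)}e^{-|x|^2}\big(v\cdot\tilde v+Dv:D\tilde v\big)\,dx.$$

For bounded $M$, a change of variables and (6) give (H1). For $M=\mathbb R^3$, $A_\varphi$ is constant.

Let $\Phi_s$ be the flow of $w$. The function $\ell(s)=\langle\Lambda_{\Phi_s}w,w\rangle$ is smooth, bounded and at least 1. The first equation of (1) says exactly that

$$\varphi(t)=\Phi_{s(t)},\qquad s'=\langle j,w\rangle/\ell(s),\qquad s(0)=0.\tag{11}$$

**Without (T1), there may be no solution.** Take $M=\mathbb R^3$, $F_\varphi\equiv I$, $Q\equiv0$ and $R\equiv1$. Then $\varphi\equiv\mathrm{id}$, and $p$ must solve $p'-\operatorname{div}(S_{\mathrm{id}}\nabla p)=1$. If $p\in L^2(0,T;H^1)$, averaging in time against a bump function would put the constant 1 in $H^{-1}(\mathbb R^3)$, which is false.

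**Without (T2), uniqueness may fail.** Take $M=(0,\pi)^3$. Choose smooth compactly supported $w$ and $\chi$ with $w(x)=x_3e_3$ and $\chi=1$ near $\overline M$. Let $R(z)=z$ and $Q(z)=2z^2-1$ on $[-2,2]$, extended continuously by constants. Let $p_0=\cos x_1$, $(r_1,r_2,r_3)=(1,2,1)$, and

$$F_{\mathrm{id}}=(e_1,e_2,e_3),\qquad F_\varphi=(e_2,e_1,e_3)\quad\text{for }\varphi\ne\mathrm{id}.$$

These frames are orthonormal, so (H2) holds.

For small $s$ we have $\Phi_s(x)=(x_1,x_2,e^sx_3)$ near $\overline M$. On $M$, therefore, $J=e^s$ and $\kappa=\kappa(s)$ is $e^{-s}$ or $1$. The matrix $S$ is diagonal, and its first entry $a(s)$ equals 1 for $s=0$ and 2 otherwise. For $(s,y)$ near $(0,1)$, the pair $(\Phi_{s(t)},\,y(t)\cos x_1)$ solves (1) if, almost everywhere,

$$s'=\frac{\pi^3e^s}{\ell(s)}\big(1-\kappa(s)^2y^2\big),\qquad y'=\big(1-e^{\sigma s}a(s)\big)y,$$

with $(s,y)(0)=(0,1)$.

One solution is $(s,y)\equiv(0,1)$. For another, solve the smooth ODE obtained by replacing $a(s)$ with 2. It has $s'(0)=0$, $y'(0)=-1$ and $s''(0)=2\pi^3/\ell(0)>0$. So $s(t)>0$ for small $t>0$, and there $a(s(t))$ does equal 2. Thus (1) has two solutions for small $T$.

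**Without (T3), solutions may blow up.** Let $M$ be the unit ball, and take

$$\chi\equiv1,\quad F_\varphi\equiv I,\quad R\equiv0,\quad p_0=0,\quad Q\equiv-1,\quad w(x)=x(1+|x|^2)^{-5/8}.$$

Negative $Q$ describes growth, and the statement of [1, Theorem 3] has no sign condition.

By (11), $\varphi(t)(M)$ is a ball of some radius $\rho(t)$, with $\rho(0)=1$. Put $\eta(\rho)=\rho(1+\rho^2)^{-5/8}$, so that $\eta(\rho)\ge\frac12\rho^{-1/4}$ for $\rho\ge1$. The divergence theorem gives $\langle j,w\rangle=4\pi\rho^2\eta(\rho)>0$. Hence $\rho$ increases, and

$$\rho'=s'\,\eta(\rho)=\frac{4\pi\rho^2\eta(\rho)^2}{\ell(s)}\ge\frac{\pi}{\sup\ell}\,\rho^{3/2}.$$

No solution exists on $[0,T]$ when $T\ge\frac2\pi\sup\ell$. ∎
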